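\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\kk}{\mathbf{k}}

\title{Relative entropy and the approach to local equilibrium in tasep}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\begin{abstract}
We find the exact order of the relative entropy between the totally asymmetric simple exclusion process and local equilibrium, before shocks form. On a ring of $N$ sites, started from a deterministic configuration that follows a smooth density profile, the relative entropy at time $t$ has order $Nt^{-2/3}$. For an arbitrary initial law we prove Yau's entropy inequality on the Euler time scale with error $N^{1/3}$, and we show that this error is attained for every non-constant profile. On the line, the relative entropy per site from a periodic configuration decays like $t^{-2/3}$. All upper and lower bounds match up to constants.
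\end{abstract}

\section{Introduction} \label{sec:intro}

Put a particle on every second site of a long ring and let the particles run. After a while any short stretch of the ring looks like a sequence of coin tosses. The ring as a whole does not, because it still remembers how evenly it was filled. How much information separates it from equilibrium, and how fast is that information lost?

We answer this for the totally asymmetric simple exclusion process (tasep). Its state is $\eta_t\in\Omega=\{0,1\}^{\Z/N\Z}$, and each particle jumps one step to the right at rate $1$ when that site is empty. Let $P_t$ be the transition kernel. On the Euler scale the particle density solves
$$\partial_\tau u+\partial_\xi\big(u(1-u)\big)=0,\qquad u(0,\cdot)=u_0 .$$
Throughout the paper $u_0:\R/\Z\to(0,1)$ is a $C^1$ function and $T>0$ satisfies $2T\max u_0'<1$. This means that no shock has formed by time $T$. For $0\le t\le TN$ set $\rho_t(x)=u(t/N,x/N)$. The {\bf local equilibrium} $\nu_t$ is the product measure on $\Omega$ under which site $x$ is occupied with probability $\rho_t(x)$. We measure the distance to it by the relative entropy $H(\mu\,|\,\nu)=\sum_\eta\mu(\eta)\log(\mu(\eta)/\nu(\eta))$.

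A possibly random initial condition $\eta_0$ is {\bf regular} if there are constants $K_p$, not depending on $N$, such that for every interval $I$ of the ring and every $p\ge1$,
\begin{equation}\label{eqn:regular}
\Big\|\sum_{x\in I}\big(\eta_0(x)-\rho_0(x)\big)\Big\|_{L^p}\le K_p\,|I|^{1/2}.
\end{equation}
Examples are periodic configurations, the deterministic configuration obtained by rounding the partial sums of $\rho_0$, and a sample from $\nu_0$.

\begin{thm}[Decay of entropy]\label{thm:decay}
Let $\eta_0$ be regular. There are constants $c,C>0$, depending only on $u_0$, $T$ and $(K_p)$, such that for all large $N$ and all $1\le t\le TN$,
$$c\,N t^{-2/3}\;\le\;\E\, H\big(P_t(\eta_0,\cdot)\,\big|\,\nu_t\big)\;\le\; C\,N t^{-2/3}.$$
\end{thm}

For deterministic $\eta_0$, the middle term is the relative entropy of the law of $\eta_t$. It has order $N$ at first, and order $N^{1/3}$ at macroscopic times. For stationary tasep it is the mutual information between $\eta_0$ and $\eta_t$. In words, each stretch of $t^{2/3}$ sites keeps an amount of information of order one.

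The rest of the Introduction places this result next to the relative entropy method, states its version on the line, and explains the proof.

\subsection{The error in the relative entropy method}

Let $\mu_t$ be the law of $\eta_t$. Yau's method \cite{Yau} derives hydrodynamic limits by showing that $H(\mu_t|\nu_t)=o(N)$ whenever $H(\mu_0|\nu_0)=o(N)$. See \cite[Chapter 6]{KL}, and \cite{Set} for a recent account in the case of tasep. Kosygina \cite{Ko} proved that for simple exclusion the entropy per site converges to the macroscopic entropy at positive macroscopic times, with no assumption on the initial entropy. Fathi \cite{Fa} proved a related result for Kawasaki dynamics. Theorem \ref{thm:decay} gives the exact rate at which local equilibrium is created in this way, for regular data and before shocks.

For weakly asymmetric exclusion on the diffusive time scale, the optimal form of Yau's estimate is due to Jara and Menezes \cite{JM}. In one dimension they bound the relative entropy by a constant times its initial value, plus a constant. Their argument absorbs errors into the Dirichlet form, which is weaker by a factor $N$ on the Euler time scale. To our knowledge the true size of the error on the Euler scale has remained open. It is $N^{1/3}$.

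\begin{thm}[Sharp entropy inequality]\label{thm:yau}
There is a constant $C=C(u_0,T)$ such that for every initial law $\mu_0$ and all $0\le t\le TN$,
$$H(\mu_t\,|\,\nu_t)\le C\big(H(\mu_0\,|\,\nu_0)+N^{1/3}\big).$$
Conversely, suppose that $u_0$ is not constant, $\mu_0=\nu_0$ and $\tau\in(0,T]$. Then there is $c>0$ such that $H(\mu_{\tau N}\,|\,\nu_{\tau N})\ge cN^{1/3}$ for all large $N$.
\end{thm}

A deterministic initial condition has $H(\mu_0|\nu_0)$ of order $N$, so Theorem \ref{thm:yau} says nothing about it. Theorem \ref{thm:decay} is the harder of the two.

\subsection{Relaxation on the line}

The length $t^{2/3}$ is the correlation length of the KPZ universality class, and a good deal is known within one such length. Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS} showed that exponential last passage percolation is close to stationarity in total variation on a small fraction of it. In the scaling limit, Sarkar and Vir\'ag \cite{SV} proved absolute continuity with respect to Brownian motion on compact intervals, and Tassopoulos and Sarkar \cite{TS} showed that the density has finite entropy. These results concern a single window. The entropy per site also involves the dependence between windows, on all scales down to the lattice.

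\begin{cor}[Entropy per site]\label{cor:line}
Run tasep on $\Z$ from a periodic configuration of density $\rho\in(0,1)$. Let $H_n(t)$ be the relative entropy of $(\eta_t(1),\dots,\eta_t(n))$ with respect to independent Bernoulli$(\rho)$ variables. There are $c,C>0$ such that for all $t\ge1$,
$$c\,t^{-2/3}\le\liminf_{n\to\infty}\frac{H_n(t)}n\le\limsup_{n\to\infty}\frac{H_n(t)}n\le C\,t^{-2/3}.$$
\end{cor}

\subsection{Geodesics and the loss of information}

The height function of tasep solves a variational problem \cite{Se1}. Call a site a root if it is a minimiser in this problem, that is, if a geodesic starts there. Given the clocks, the future depends on the present only through the heights at the roots, provided the other heights stay too large to compete. In the scaling limit the roots form a discrete set, as shown by Rahman and Vir\'ag \cite[\S3.5]{RV}. So most of the present is never read, and a deficit of entropy that is not read is not passed on.

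To use this, we reveal the present height function on a grid with a bounded average number of points per correlation length. Given this sketch, each remaining piece of the configuration is read with probability at most $1/4$. A chain rule argument, in the manner of Shearer's inequality \cite{CGFS} and of revealment bounds \cite{SS}, then shows that a time step $\sigma$ multiplies the relative entropy by at most $1/4$, at an additive cost $CN\sigma^{-2/3}$. This is Proposition \ref{prop:contract}. Iterating it proves the upper bound in Theorem \ref{thm:decay} with no logarithmic loss.

The only exact formula we need is Johansson's identity for one height from the step initial condition \cite{Jo}, together with the tail bounds of Ledoux and Rider \cite{LR}.

\section{Heights, profiles and entropy}\label{sec:prelim}

Constants $c,C,C_p$ may change from line to line. They depend only on $u_0$, $T$ and, when \eqref{eqn:regular} is assumed, on $(K_p)$. For a random quantity, $X=O(a)$ means that $\|X\|_{L^p}\le C_p\,a$ for every $p<\infty$.

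\subsection{The variational formula}

A {\bf height function} is a map $g:\Z\to\Z$ with increments $\pm1$. A configuration $\eta$, extended periodically, corresponds to the increments $g(x)-g(x-1)=1-2\eta(x)$. Give each residue class modulo $N$ a rate $1$ Poisson clock. When it rings, replace $g(z)$ by $1+\min\{g(z-1),g(z+1)\}$ at every $z$ in that class. This is tasep. We write $h_t$ for the height function of $\eta_t$, with $h_0(0)=0$.

The same rule acts on all height functions, periodic or not. Let $\Phi$ be the random map given by the clocks in a time interval of length $\sigma$, and set $D(y,x)=\Phi(|\cdot-y|)(x)$. The rule commutes with minima and with adding constants, and $g=\min_y\{g(y)+|\cdot-y|\}$. This gives Sepp\"al\"ainen's formula \cite{Se1}:
\begin{equation}\label{eqn:var}
\Phi g(x)=\min_{y\in\Z}\,\{g(y)+D(y,x)\}.
\end{equation}
A minimiser $y$ is a {\bf root} of $g$ for $x$. We use the following properties.

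\begin{description}
\item[Crude bounds.] We have $D(y+N,x+N)=D(y,x)$. Also $0\le D(y,x)-|x-y|\le2\Pi$, where $\Pi$ is the number of rings at $x$.

\item[Quadrangle inequality.] For $y\le y'$ and $x\le x'$,
\begin{equation}\label{eqn:quad}
D(y,x)+D(y',x')\le D(y,x')+D(y',x).
\end{equation}
Indeed, the particles of $|\cdot-y|$ are among those of $|\cdot-y'|$, and common clocks preserve this inclusion. Consequently, if $y$ is a root of $g$ for $x$, then every $x'\ge x$ has a root $\ge y$, and every $x'\le x$ has a root $\le y$.

\item[Reversal.] The arrays $(D(y,x))$ and $(D(x,y))$ have the same law. A single ring at $z$ has the symmetric kernel $|x-y|+2\cdot\mathbf 1(x=y\equiv z \bmod N)$, and $D$ is the min-plus product of these kernels. Transposing reverses the order of the rings, which preserves their law.

\item[Invariance.] Homogeneous Bernoulli measures on $\Omega$ are invariant. In particular $P_\sigma$ is doubly stochastic.
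\end{description}

Let $d_\sigma(z)=\sigma/2+z^2/(2\sigma)$.

\begin{lem}[One-point bound]\label{lem:onepoint}
Fix $\gamma\in(0,1)$. If $1\le\sigma\le N/10$ and $|x-y|\le(1-\gamma)\sigma$, then $D(y,x)=d_\sigma(x-y)+O(\sigma^{1/3})$, with constants depending on $\gamma$.
\end{lem}

\begin{proof}
First use independent clocks on $\Z$. For $i,j\ge1$ we have $\pr(D(0,i-j)\ge i+j)=\pr(G(i,j)\le\sigma)$, where $G(i,j)$ is the exponential last passage time across an $i\times j$ rectangle. By \cite[Proposition 1.4]{Jo}, $G(i,j)$ has the law of the largest eigenvalue of a complex Wishart matrix. So \cite[Theorem 2]{LR} gives, for $i/j$ in a compact subset of $(0,\infty)$ and $0<\varepsilon\le1$,
$$\pr\Big(\big|G(i,j)-(\sqrt i+\sqrt j)^2\big|\ge\varepsilon(\sqrt i+\sqrt j)^2\Big)\le Ce^{-ci\varepsilon^{3/2}}.$$
The relation $(\sqrt i+\sqrt j)^2=\sigma$ gives $i+j=d_\sigma(i-j)$. Hence $\pr(|D(y,x)-d_\sigma(x-y)|\ge a\sigma^{1/3})\le Ce^{-ca}$ for $a\le c\sigma^{2/3}$. The crude bound controls the moments on the remaining event.

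Now couple the periodic and the independent clocks so that they agree on $N$ consecutive sites centred at $x$. The two values of $D(y,x)$ agree unless a time-ordered chain of at least $N/3$ rings at consecutive sites leads to $x$. As $\sigma\le N/10$, this has probability at most $Ce^{-cN}$, and the crude bound applies again.
\end{proof}

\subsection{The macroscopic profile}

Let $f_t$ solve $\partial_tf=(1-(f')^2)/2$ with $f_0(x)=\int_0^x(1-2\rho_0)$. Then $f_t'=1-2\rho_t$ and $|f_t''|\le C/N$. The {\bf fluctuation} at time $t$ is
$$\delta_t=h_t-f_t .$$
Let $b_t(x)$ be the starting point of the characteristic through $x$ at time $t$, so that $x=b_t(x)+tf_0'(b_t(x))$.

Along a characteristic, $1+\sigma f_s''=(1+(s+\sigma)f_0'')/(1+sf_0'')$. So we may fix $\kappa\in(0,1/2)$ with $|f_s'|\le1-2\kappa$ and $\kappa\le1+\sigma f_s''\le1/\kappa$ whenever $s+\sigma\le TN$.

Call $f\in C^2(\R)$ a {\bf $\sigma$-profile} if $|f'|\le1-\kappa$ and $\kappa\le1+\sigma f''\le1/\kappa$. For such $f$, the function $y\mapsto f(y)+d_\sigma(x-y)$ is minimised at the {\bf foot} $b=b(x)$, which solves $x=b+\sigma f'(b)$. We have $\kappa\le b'\le1/\kappa$. If $\tilde f(x)$ denotes the minimum value, then
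\begin{equation}\label{eqn:convex}
\frac{\kappa(y-b)^2}{2\sigma}\le f(y)+d_\sigma(x-y)-\tilde f(x)\le\frac{(y-b)^2}{2\kappa\sigma}.
\end{equation}
When $f=f_s$ we have $\tilde f=f_{s+\sigma}$ and $\rho_{s+\sigma}=\rho_s\circ b$.

A random function $e$ on $\Z$ is {\bf regular} if
$$\max_{|y-x|\le m}|e(y)-e(x)|=O(\sqrt m)\qquad\text{for all }x\in\Z\text{ and }1\le m\le N.$$
By Kolmogorov's chaining argument it suffices to check that $e(y)-e(x)=O(|x-y|^{1/2})$ for $|x-y|\le N$. Thus \eqref{eqn:regular} says that $\delta_0$ is regular.

\subsection{Entropy}

Let $S$ denote Shannon entropy and set $L_t(\eta)=-\log\nu_t(\eta)$. Then $H(\mu_t|\nu_t)=\E L_t(\eta_t)-S(\eta_t)$. The quantity in Theorem \ref{thm:decay} is
\begin{equation}\label{eqn:HH}
\HH(t):=\E H\big(P_t(\eta_0,\cdot)\,|\,\nu_t\big)=\E L_t(\eta_t)-S(\eta_t\,|\,\eta_0)\le CN.
\end{equation}
If $\nu$ is a product measure and the intervals $I_i$ are disjoint, then superadditivity and Pinsker's inequality give
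\begin{equation}\label{eqn:super}
H(\mu\,|\,\nu)\ge\sum_iH(\mu|_{I_i}\,|\,\nu|_{I_i})\ge2\sum_i\big\|\mu|_{I_i}-\nu|_{I_i}\big\|_{TV}^2.
\end{equation}
With $\psi(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$, we have
\begin{equation}\label{eqn:L}
L_t(\eta)=\sum_{x=1}^N\Big[\psi(\rho_t(x))+\psi'(\rho_t(x))\big(\eta(x)-\rho_t(x)\big)\Big].
\end{equation}

\section{Fluctuations along characteristics}\label{sec:fluct}

It is classical that fluctuations travel along characteristics \cite{FF,Se2}. We need this with a sharp error, and we need a local comparison with random walks. From now on a time step $\sigma$ satisfies
\begin{equation}\label{eqn:step}
\sigma_0\le\sigma\le N/20,\qquad\text{and we set}\qquad\ell=\sigma^{2/3}.
\end{equation}
Here $\sigma_0$ is a sufficiently large constant. Note that $\ell^{3/2}\le N$.

\subsection{Locating the roots}

\begin{lem}\label{lem:local}
Let $f$ be a $\sigma$-profile, and let $x\in\Z$ have foot $b$. There is a function $\Xi=O(1)$ of the clocks such that the following holds for every height function $g$. Put $e=g-f$ and
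$$M(x)=\max_{|y-x|\le\sigma}\Big(|e(y)-e(\lfloor b\rfloor)|-\frac{\kappa(y-b)^2}{8\sigma}\Big)_+ .$$
Then
\begin{equation}\label{eqn:transport}
\big|\Phi g(x)-\tilde f(x)-e(\lfloor b\rfloor)\big|\le M(x)+\Xi\sqrt\ell .
\end{equation}
If $g$ is random and $e$ is regular, then $M(x)=O(\sqrt\ell)$, and for $0<a\le\kappa\sqrt\ell/4$,
\begin{equation}\label{eqn:rootloc}
\pr\big(\text{some root $y$ of $g$ for $x$ has }|y-b|>a\ell\big)\le C_p\,a^{-p}.
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma=\kappa^2/8$ and $J=\{y\in\Z:|y-x|\le(1-\gamma)\sigma\}$. The point $b$ lies between the endpoints of $J$, at distance at least $\kappa\sigma/2$ from each. For non-empty $J_j=J\cap[b+j\ell,b+(j+1)\ell)$, let
$$Z_j=\max_{y\in J_j}\big(d_\sigma(x-y)-D(y,x)\big)_+ .$$
We show $Z_j=O(\sqrt\ell)$ by stepping back in time, as in \cite{BSS}. Let $y^*$ attain the maximum. Fix $y_0\in J_j$ and put $z=2y_0-x$. Let $D'$ come from an independent earlier time interval of length $\sigma$, and $D''$ from the two intervals together. Then $D''(z,x)\le D'(z,y^*)+D(y^*,x)$, while
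$$d_\sigma(y^*-z)+d_\sigma(x-y^*)=d_{2\sigma}(x-z)+(y^*-y_0)^2/\sigma.$$
Therefore
$$Z_j\le|D'(z,y^*)-d_\sigma(y^*-z)|+|D''(z,x)-d_{2\sigma}(x-z)|+\sqrt\ell .$$
Since $y^*$ is independent of $D'$, Lemma \ref{lem:onepoint} shows that this is $O(\sqrt\ell)$.

Summing $p$-th moments gives $\Xi'=\sup_jZ_j/((1+|j|)\sqrt\ell)=O(1)$. For $y\in J_j$,
$$Z_j\le\Xi'\Big(2+\frac{|y-b|}\ell\Big)\sqrt\ell\le\frac{\kappa(y-b)^2}{4\sigma}+\Big(2\Xi'+\frac{\Xi'^2}\kappa\Big)\sqrt\ell .$$
Let $\bar y$ be the point of $J$ nearest to $y$. With \eqref{eqn:convex} we obtain, for $y\in J$ and a suitable $\Xi=O(1)$,
\begin{equation}\label{eqn:lowerall}
g(y)+D(y,x)\ge\tilde f(x)+e(\bar y)+\frac{\kappa(\bar y-b)^2}{4\sigma}-\Xi\sqrt\ell .
\end{equation}
This also holds for $y\notin J$. In that case $g(y)+D(y,x)\ge g(\bar y)+|x-\bar y|$, and
$$d_\sigma(x-\bar y)-|x-\bar y|=\frac{(\sigma-|x-\bar y|)^2}{2\sigma}\le2\gamma^2\sigma\le\frac{\kappa(\bar y-b)^2}{4\sigma}.$$
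In the other direction, take $y=\lfloor b\rfloor$ in \eqref{eqn:var} and use Lemma \ref{lem:onepoint}. After enlarging $\Xi$, this gives $\Phi g(x)\le\tilde f(x)+e(\lfloor b\rfloor)+\Xi\sqrt\ell$. Together with \eqref{eqn:lowerall} this proves \eqref{eqn:transport}. It also shows that every root satisfies
\begin{equation}\label{eqn:rootdet}
\kappa(\bar y-b)^2/(8\sigma)\le M(x)+2\Xi\sqrt\ell.
\end{equation}

Suppose $e$ is regular. Summing moments over scales as before gives $\Xi''=O(1)$ such that $|e(y)-e(\lfloor b\rfloor)|\le\Xi''(2+|y-b|/\ell)\sqrt\ell$ whenever $|y-x|\le\sigma$. Hence $M(x)=O(\sqrt\ell)$. If $|y-b|>a\ell$ with $a\le\kappa\sqrt\ell/4$, then also $|\bar y-b|>a\ell$. So \eqref{eqn:rootloc} follows from \eqref{eqn:rootdet} and Markov's inequality.
\end{proof}

\subsection{Comparison with random walks}

The next lemma is a version of the comparison with stationary solutions used by Cator and Pimentel \cite{CP}.

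\begin{lem}\label{lem:compare}
Let $z\in\Z$, and let $G$ and $v$ be as in one of the following two cases.
\begin{enumerate}[(i)]
\item $G=\Phi g$ where $g-f_s$ is regular, $s+\sigma\le TN$, and $v=f_{s+\sigma}'(z)$.
\item $G=D(y_0,\cdot)$, where $|v|\le1-2\kappa$ and $|y_0-(z-\sigma v)|\le1$.
\end{enumerate}
Let $1\le a\le\kappa\sqrt\ell$. Then $G$ can be coupled with walks $W^\pm$ on $[z-\ell,z+\ell]$, each with independent $\pm1$ steps of mean $v\pm a/\sqrt\ell$, so that the following has probability at least $1-C_pa^{-p}$. For all integers $x<x'$ in that interval,
$$W^-(x')-W^-(x)\le G(x')-G(x)\le W^+(x')-W^+(x).$$
\end{lem}

\begin{proof}
We may assume $a\ge8/\kappa$. In case (ii) put $g=|\cdot-y_0|$, so that $y_0$ is a root for every $x$. Let $g^\pm$ be height functions of Bernoulli configurations on the ring with mean slopes $v\pm a/\sqrt\ell$, independent of the clocks. By invariance, $W^\pm=\Phi g^\pm$ have the required laws.

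Set $q=z-\sigma v$ and apply \eqref{eqn:rootloc} at the first and last integers of $[z-\ell,z+\ell]$. For $g^\pm$ use the linear profiles. Outside an event of probability $C_pa^{-p}$, both of these sites have a root of $g$ within $a\ell/4$ of $q$, and a root of $g^\pm$ within $a\ell/4$ of $q\mp a\ell$. By the ordering of roots, $g$ then has a root $y$ for $x$, and $g^+$ has a root $y'$ for $x'$, with $y'\le y$. By \eqref{eqn:var} and \eqref{eqn:quad},
$$G(x')-G(x)\le D(y,x')-D(y,x)\le D(y',x')-D(y',x)\le W^+(x')-W^+(x).$$
The lower bound is symmetric.
\end{proof}

\begin{prop}[Regularity is preserved]\label{prop:regular}
Let $\eta_0$ be regular. Uniformly over $0\le t\le TN$, the function $\delta_t$ is regular and
$$\delta_t(x)=\delta_0(\lfloor b_t(x)\rfloor)+O(1+t^{1/3}).$$
\end{prop}

\begin{proof}
Split $[0,t]$ into $\lceil20T\rceil$ steps of equal length $\sigma$. If $\sigma<\sigma_0$, then $\delta_t-\delta_0=O(1)$ at each site and both claims are immediate. Otherwise it is enough to treat one step, from a time $s$ at which $\delta_s$ is regular.

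Lemma \ref{lem:local} gives $\delta_{s+\sigma}(x)=\delta_s(\lfloor b(x)\rfloor)+O(\sqrt\ell)$. These estimates compose to give the second claim. As $b$ is Lipschitz, they also show that an increment of $\delta_{s+\sigma}$ over a distance $m\in[\ell,N]$ is $O(\sqrt m)$.

For $m\le\ell$ use Lemma \ref{lem:compare}(i). The drift of the walks contributes $am/\sqrt\ell\le a\sqrt m$, and the curvature of $f_{s+\sigma}$ contributes $Cm^2/N\le C\sqrt m$. So for $1\le a\le\kappa\sqrt\ell$, the increment exceeds $Ca\sqrt m$ in absolute value with probability at most $C_pa^{-p}$. For larger $a$ this event is empty, because the increment is at most $2m$.
\end{proof}

\subsection{The log-likelihood is nearly conserved}

\begin{lem}\label{lem:conserve}
Let $s\le t\le TN$, and let $b$ map a point at time $t$ to its foot at time $s$. For every realisation of tasep,
$$|L_t(\eta_t)-L_s(\eta_s)|\le C+\frac CN\sum_{x=1}^N\big|\delta_t(x)-\delta_s(\lfloor b(x)\rfloor)\big|.$$
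\end{lem}

\begin{proof}
Interpolate the heights linearly, so that $\delta_t$ is a $2$-Lipschitz function on $\R$. Let $\theta_t=\psi'(\rho_t)$. By \eqref{eqn:L}, up to a bounded error,
$$L_t(\eta_t)=\int_0^N\psi(\rho_t)\,dx-\frac12\int_0^N\theta_t\,\delta_t'\,dx .$$
The first integral equals $\int_0^N\psi(\rho_0)(1-2t\rho_0')\,dy$, which does not depend on $t$ because $\rho_0$ is periodic.

Integrate the second one by parts, over $[0,N]$ at time $t$ and over $[b(0),b(0)+N]$ at time $s$. The boundary terms agree, since $\theta_t=\theta_s\circ b$ and since $\delta_t(x+N)-\delta_t(x)$ depends on neither $x$ nor $t$. After a change of variables, the two integrals differ by $\pm\int_0^N(\delta_t-\delta_s\circ b)\,\theta_t'\,dx$. Finally, $|\theta_t'|\le C/N$.
\end{proof}

\section{The sharp entropy inequality}\label{sec:yau}

This section proves Theorem \ref{thm:yau} and the lower bound in Theorem \ref{thm:decay}.

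\subsection{The upper bound}

We may assume that $N$ is large. Since $\lceil20T\rceil$ steps suffice, it is enough to prove that for $\sigma\le N/20$,
\begin{equation}\label{eqn:yaustep}
H(\mu_{s+\sigma}|\nu_{s+\sigma})-H(\mu_s|\nu_s)\le C\big(H(\mu_s|\nu_s)+N^{1/3}\big).
\end{equation}
A doubly stochastic kernel does not decrease Shannon entropy. So the left side is at most $\E L_{s+\sigma}(\eta_{s+\sigma})-\E L_s(\eta_s)$. If $\sigma<\sigma_0$, this is bounded by Lemma \ref{lem:conserve}. Otherwise that lemma and \eqref{eqn:transport}, applied with $e=\delta_s$, bound it by
$$CN^{1/3}+\frac CN\sum_{x=1}^N\E M(x).$$

Cut the ring into $n=\lfloor N^{1/3}\rfloor$ intervals of nearly equal length. Let $N^{1/3}A_i$ be the oscillation of $\delta_s$ over the $i$-th interval, endpoints included. With indices taken modulo $n$, set
$$A_i^*=\sup_{j\ge0}\frac1{2j+1}\sum_{|i'-i|\le j}A_{i'} .$$
If $\lfloor b(x)\rfloor$ lies in the $i$-th interval, then
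$$M(x)\le N^{1/3}\sup_{j\ge0}\big\{(2j+1)A_i^*-c\,(j-1)_+^2\big\}\le CN^{1/3}\big(1+(A_i^*)^2\big).$$
Each $i$ arises from at most $CN^{2/3}$ values of $x$. The Hardy--Littlewood maximal inequality therefore gives $N^{-1}\sum_xM(x)\le C(n+\sum_iA_i^2)$.

Under $\nu_s$ the $A_i$ are independent. By Hoeffding's maximal inequality they satisfy $\int e^{cA_i^2}d\nu_s\le2$ for a small constant $c$. The variational formula for relative entropy now gives $c\,\E\sum_iA_i^2\le H(\mu_s|\nu_s)+n\log2$. This proves \eqref{eqn:yaustep}. \qed

\subsection{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:decay}]
Let $I$ be an interval of $m=\lceil At^{2/3}\rceil$ sites, where $A$ is a large constant. By Proposition \ref{prop:regular}, the number of particles in $I$ at time $t$ equals a function of $\eta_0$ plus $O(t^{1/3})$, with constants not depending on $A$. So with probability at least $3/4$ it lies in a set of at most $Ct^{1/3}$ integers that is determined by $\eta_0$.

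Under $\nu_t$, any such set has probability at most $Ct^{1/3}/\sqrt m$, which is below $1/4$ for large $A$. Hence
\begin{equation}\label{eqn:tvlower}
\E\,\big\|P_t(\eta_0,\cdot)|_I-\nu_t|_I\big\|_{TV}\ge1/2 .
\end{equation}
Apply \eqref{eqn:super} and Jensen's inequality to $\lfloor N/m\rfloor$ disjoint intervals.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:yau}]
Let $t=\tau N$. As $u_0$ is periodic and not constant, $u_0'$ is negative on some closed arc. The characteristics spread out there. So for some $\alpha>0$ there is an interval of length $cN$ on which $b_t'\le1-\alpha$. Let $m=\lceil AN^{2/3}\rceil$. For $[x,x+m]$ in this interval, consider
$$Y=\frac{\delta_t(x+m)-\delta_t(x)}{\sqrt{4\rho_t(x)(1-\rho_t(x))\,m}},$$
which is a function of the configuration on $(x,x+m]$. By the central limit theorem, the mean of $\cos Y$ under $\nu_t$ is $e^{-1/2}+o(1)$, uniformly in $x$.

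Under $\mu_t$, Proposition \ref{prop:regular} replaces the numerator by an increment of $\delta_0$, at a cost $O(A^{-1/2})$ in $Y$. This increment spans at most $(1-\alpha)m+1$ independent sites, each of density $\rho_t(x)+o(1)$. So the mean of $\cos Y$ is at least $e^{-(1-\alpha)/2}-CA^{-1/2}-o(1)$.

For large $A$, the total variation distance on $(x,x+m]$ is thus bounded below. There are at least $cN^{1/3}$ disjoint such intervals, and \eqref{eqn:super} completes the proof.
\end{proof}

\subsection{Questions}

\paragraph*{Beyond the first shock}
Our proofs use the smoothness of the density. What is the order of $H(\mu_t|\nu_t)$ once a shock is present? Its position fluctuates differently for deterministic and for product initial data, so the answer may depend on the initial law.

\section{Which sites can be roots?}\label{sec:roots}

For the rest of the paper $\eta_0$ is regular. Fix a step $\sigma$ as in \eqref{eqn:step} and a time $s$ with $\sigma\le s\le TN-\sigma$. Let $\Phi$ and $D$ come from the clocks in $(s,s+\sigma]$.

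We show that a given short interval is unlikely to contain a root, even conditionally on $h_s$. This fails if $h_s$ has a sharp valley there, but sharp valleys are very rare. The result is a quantitative lattice analogue of a point being non-polar in the sense of \cite[\S4.6]{RV}. As with the competition function of \cite[\S4.1]{RV}, the quadrangle inequality handles all endpoints at once.

For integers $k$ with $1\le2^k\le\sqrt\ell$, define a length and a tolerance by
$$r_k=2^{-k}\ell,\qquad w_k=2^{k/16}\sqrt{r_k}.$$
Both decrease with $k$. For a fixed height function $g$ and $z\in\Z$, let $q_k(g,z)$ be the probability that there are integers $y\in[z,z+2r_k]$ and $x$ with
\begin{equation}\label{eqn:nearroot}
g(y)+D(y,x)\le g(y')+D(y',x)+14w_k\qquad\text{whenever }|y'-z|\le\ell/4 .
\end{equation}

\begin{prop}[Roots are unpredictable]\label{prop:roots}
There is a constant $k_0$ such that for all $z$ and all $k\ge k_0$ with $2^k\le\sqrt\ell$,
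$$\pr\big(q_k(h_s,z)>1/8\big)\le C\,2^{-5k}.$$
\end{prop}

\begin{proof}
Let $v=f_s'(z)$ and $a=2^{k/4}$, so that $a\le\kappa\sqrt\ell$. Let $\mathcal R$ be the set of powers of $2$ in $[2^{-3k/4}\ell,\,2^{-k/2}\ell]$. For large $k$ we have $|\mathcal R|\ge k/5$, and every $R\in\mathcal R$ satisfies
$$2r_k\le R\le\ell/4,\qquad16w_k\le\sqrt R,\qquad aR/\sqrt\ell\le\sqrt R .$$
Write $\hat g(y)=g(z+y)-g(z)-vy$. Call $g$ {\bf blunt} if
\begin{itemize}
\item $|\hat g|\le w_k$ on $[0,2r_k]$, and
\item for each choice of sign, $\hat g(\pm R)\le22\sqrt R$ for at least half of the $R\in\mathcal R$.
\end{itemize}

\emph{Step 1: $h_s$ is blunt with probability at least $1-C2^{-5k}$.}
By Proposition \ref{prop:regular}, the maximum of $|\hat h_s|$ over $[0,2r_k]$ is $O(\sqrt{r_k})$. So the first condition fails with probability at most $C2^{-5k}$.

Apply Lemma \ref{lem:compare}(i) to the step from $s-\sigma$ to $s$, with $p=20$. Outside an event of probability $C2^{-5k}$, for each sign we have $\hat h_s(\pm R)\le W(R)+\sqrt R$ for all $R\in\mathcal R$. Here $W$ is a centred random walk, depending on the sign, whose steps lie in an interval of length $2$.

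For $\mathcal R'\subset\mathcal R$, the sum $\sum_{R\in\mathcal R'}W(R)/\sqrt R$ is a linear combination of the steps. The squares of its coefficients add up to
$$\sum_{R,R'\in\mathcal R'}\frac{\min(R,R')}{\sqrt{RR'}}\le6|\mathcal R'|.$$
By Hoeffding's inequality, the probability that $W(R)>21\sqrt R$ for all $R\in\mathcal R'$ is at most $\exp(-21^2|\mathcal R'|/12)$. A union bound over the sets $\mathcal R'$ with $|\mathcal R'|\ge|\mathcal R|/2$ gives at most $2^{-25|\mathcal R|}\le2^{-5k}$.

\emph{Step 2: if $g$ is blunt and $k$ is large, then $q_k(g,z)\le1/8$.}
Let $x_0=\lfloor z+\sigma v\rfloor$ and $\hat D(y)=D(z+y,x_0)-D(z,x_0)+vy$. By reversal, Lemma \ref{lem:compare}(ii) applies to $D(\cdot,x_0)$ with slope $-v$. So with probability tending to $1$ as $k\to\infty$, uniformly in the other parameters,
\begin{equation}\label{eqn:Dgood}
|\hat D|\le w_k\text{ on }[0,2r_k],\qquad\hat D(\pm R)\le W_\pm(R)+\sqrt R\quad\text{for }R\in\mathcal R .
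\end{equation}
Here $W_\pm$ are centred walks with bounded steps of variance at least $\kappa$.

Suppose \eqref{eqn:Dgood} holds, and \eqref{eqn:nearroot} holds with $x\ge x_0$. Take $y'=z+R\ge y$. By \eqref{eqn:quad},
$$D(y',x_0)-D(y,x_0)\ge D(y',x)-D(y,x),$$
so for this $y'$ the inequality in \eqref{eqn:nearroot} also holds with $x_0$ in place of $x$. It gives $\hat g(R)+\hat D(R)\ge-16w_k\ge-\sqrt R$. Thus $W_+(R)\ge-24\sqrt R$ for every $R\in\mathcal R$ with $\hat g(R)\le22\sqrt R$. If instead $x\le x_0$, take $y'=z-R$ to reach the same conclusion for $W_-$ and $\hat g(-R)$.

In either case, a walk satisfies $W_\pm(R)\ge-24\sqrt R$ on a deterministic set of at least $k/10$ powers of $2$. Fix $j$, and choose $j$ of these powers whose consecutive ratios tend to infinity with $k$. By the central limit theorem, the corresponding variables $W_\pm(R)/\sqrt R$ are asymptotically independent and normal. So the limit superior of the probability is at most $\pr(\sqrt\kappa\,\mathcal Z\ge-24)^j$, where $\mathcal Z$ is standard normal. Since $j$ is arbitrary, $q_k(g,z)\to0$ as $k\to\infty$, uniformly over blunt $g$.
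\end{proof}

\section{The decay of entropy}\label{sec:decay}

We keep the setting of Section \ref{sec:roots}. The upper bound in Theorem \ref{thm:decay} will follow from this estimate for the quantity \eqref{eqn:HH}.

\begin{prop}[Entropy contraction]\label{prop:contract}
If $\sigma_0\le\sigma\le N/20$ and $\sigma\le s\le TN-\sigma$, then
$$\HH(s+\sigma)\le\tfrac14\,\HH(s)+CN\sigma^{-2/3}.$$
\end{prop}

Write $X=\eta_s$ and $Y=\eta_{s+\sigma}$, and let $\omega$ denote the clocks in $(s,s+\sigma]$. In this section a configuration is identified with its height function, normalised to vanish at $0$. We take $k_0$ large first, and then $\sigma_0$.

\subsection{Counting preimages}

\begin{lem}\label{lem:preimage}
Let $X$ be any random configuration independent of $\omega$, and let $Y=\Phi_\omega X$. Let $Z=Z_\omega(X)$ be a statistic. Suppose that for each $\omega$ there are pairwise disjoint sets $F_\omega(z)\subset\Omega$, on each of which $\Phi_\omega$ is constant, such that $X\in F_\omega(Z)$. Then
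$$S(Y)\ge S(Z\,|\,\omega)+\E\log|F_\omega(Z)|.$$
\end{lem}

\begin{proof}
Let $\pi$ be the law of $Y$, and $p_\omega$ the conditional law of $Z$ given $\omega$. By disjointness, and then because $P_\sigma$ is doubly stochastic,
$$\E\,\frac{\pi(Y)\,|F_\omega(Z)|}{p_\omega(Z)}\le\E\sum_{\eta\in\Omega}\pi(\Phi_\omega\eta)=1 .$$
Take logarithms and use Jensen's inequality.
\end{proof}

\subsection{A sketch of the height function}

Let $n=\lfloor N/\ell\rfloor$, and let $k_*$ be the largest $k$ with $2^k\le\sqrt\ell$. For $0\le k\le k_*$, the points $\lfloor iN/(n2^k)\rfloor$ cut $[0,N]$ into closed intervals, which we call {\bf $k$-intervals}. These partitions are nested, and a $k$-interval has length between $r_k/2$ and $2r_k$. The $0$-intervals are called {\bf blocks}, and we order them cyclically.

\begin{defn}
A block $B$ is {\bf $k$-good} if every $k$-interval $[z,z']$ contained in $B$ or in one of its two neighbours satisfies
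\begin{equation}\label{eqn:good}
\max_{z\le y\le z'}|\delta_s(y)-\delta_s(z)|\le w_k\qquad\text{and}\qquad q_k(X,z)\le1/8 .
\end{equation}
The {\bf level} $k(B)$ is the least $k\in[k_0,k_*]$ for which $B$ is $k$-good. If there is none, then $k(B)=\infty$ and $B$ is {\bf exposed}.
\end{defn}

The vector $\kk=(k(B))$ is a function of $X$. By Propositions \ref{prop:regular} and \ref{prop:roots} and a union bound, $\pr(k(B)>k)\le C2^{-4k}$ for $k_0\le k\le k_*$. In particular a block is exposed with probability at most $C\ell^{-2}$. Put
$$\mathcal E=\log\ell+\sum_{B\text{ not exposed}}4^{k(B)}+\sum_{B\text{ exposed}}\ell .$$
Since $N/\ell\ge N^{1/3}$, the tail bound gives
\begin{equation}\label{eqn:cost}
\E\,\mathcal E\le CN/\ell\qquad\text{and}\qquad S(\kk)\le\sum_BS(k(B))\le CN/\ell .
\end{equation}

Cut each block of finite level $k$ into its $k$-intervals, and each exposed block into intervals of length $1$. Call the pieces {\bf boxes} and their endpoints {\bf nodes}. The number $\mathcal N$ of boxes is at most $2\mathcal E$.

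Each node $y$ gets a precision $m(y)$. Set $m(y)=1$ if $y\in\{0,N\}$ or if $y$ lies in an exposed block. Otherwise set $m(y)=\lceil\sqrt{r_k}\,\rceil$, where $k$ is the largest level of a block containing $y$. Let $U(y)$ be the number of particles of $X$ in $(0,y]$, so that the height at $y$ is $y-2U(y)$. The {\bf sketch} of $X$ is
$$\Gamma=\Big(\kk,\ \big(\lfloor U(y)/m(y)\rfloor\big)_{y\text{ a node}}\Big).$$
Its {\bf cell} is the set of integer vectors $V$, indexed by the nodes, with $\lfloor V(y)/m(y)\rfloor=\lfloor U(y)/m(y)\rfloor$ for every $y$. This is a product of sets of sizes $m(y)$.

For a box $Q=[z,z']$, write $|Q|=z'-z$ and $\Delta_QV=V(z')-V(z)$. Let $\rho_Q$ be the mean of $\rho_s(x)$ over the integers $z<x\le z'$. If $Q$ has finite level $k$ and $V$ is in the cell, then \eqref{eqn:good} gives
\begin{equation}\label{eqn:count}
\big|\Delta_QV-|Q|\rho_Q\big|\le2w_k .
\end{equation}
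As $w_k/r_k\le\ell^{-1/5}$, the ratio $\Delta_QV/|Q|$ stays in a fixed compact subset of $(0,1)$. The number of ways to fill a box $Q$ consistently with $V$ is
$$n_Q(V)=\binom{|Q|}{\Delta_QV}.$$

Call a configuration {\bf admissible} for $\Gamma$ if its particle counts at the nodes form a vector in the cell, and if on each box of finite level $k$ its height function stays within $3w_k$ of the chord. We record three facts.

\begin{enumerate}[(a)]
\item $X$ is admissible. This follows from \eqref{eqn:good} and $|f_s''|\le C/N$.
\item For $V$ in the cell, at least half of the $n_Q(V)$ fillings of a box obey the chord condition. Indeed, the maximal deviation of a uniform bridge from its chord has second moment at most $C|Q|$, and $k\ge k_0$ is large.
\item Two admissible height functions have an $N$-periodic difference, since $m(N)=1$. The difference vanishes on exposed blocks. On a block of finite level $k$ it is at most $2\sqrt{r_k}+6w_k\le7w_k$ in absolute value.
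\end{enumerate}

The next lemma says that the number of configurations described by the sketch is what local equilibrium predicts. Define
$$\Lambda(V)=\sum_y\log m(y)+\sum_Q\log n_Q(V),$$
and let $\Lambda_-$ and $\Lambda_+$ be its minimum and maximum over the cell.

\begin{lem}\label{lem:volume}
We have $|\Lambda_\pm-L_s(X)|\le C\mathcal E$.
\end{lem}

\begin{proof}
Let $V$ be in the cell. For a box of finite level $k$, Stirling's formula and \eqref{eqn:count} give
$$\Big|\log n_Q(V)+\tfrac12\log|Q|-|Q|\psi(\rho_Q)-\psi'(\rho_Q)\big(\Delta_QV-|Q|\rho_Q\big)\Big|\le C\frac{w_k^2}{r_k}=C2^{k/8}.$$
For a box of length $1$ the left side is bounded. These errors add up to at most $C\mathcal E$. We now simplify the main terms in three steps.

First, pair each box $Q$ with its right endpoint $y$. The difference $\log m(y)-\frac12\log|Q|$ is bounded unless $y$ is the right end of a block. In that case it is at most $Ck(B')$ in absolute value, where $B'$ is the next block. The exceptions are when $B'$ is exposed or $y=N$, and then it is at most $C\log\ell$. So these logarithms cancel up to $C\mathcal E$.

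Second, we may replace $V$ by $U$. They agree at $0$ and $N$, and $\psi'(\rho_Q)$ changes by at most $C\ell/N$ from one box to the next. Summation by parts gives
$$\Big|\sum_Q\psi'(\rho_Q)\,\Delta_Q(V-U)\Big|\le\frac{C\ell}N\sum_ym(y)\le C\mathcal N,$$
because $m(y)\le2\sqrt\ell$ and $\ell^{3/2}\le N$.

Third, compare $|Q|\psi(\rho_Q)+\psi'(\rho_Q)(\Delta_QU-|Q|\rho_Q)$ with the terms of \eqref{eqn:L} for $z<x\le z'$. They are equal when $|Q|=1$. Otherwise, since $\rho_Q$ is the mean,
$$\Big|\sum_x\psi(\rho_s(x))-|Q|\psi(\rho_Q)\Big|\le C|Q|^3/N^2\le C .$$
Summation by parts and \eqref{eqn:good} also give
$$\Big|\sum_x\big(\psi'(\rho_s(x))-\psi'(\rho_Q)\big)\big(\eta_s(x)-\rho_s(x)\big)\Big|\le C|Q|w_k/N\le C .$$
Summing over the boxes proves the lemma.
\end{proof}

\subsection{The boxes that are read}

A box of finite level is {\bf active} if it contains a root, for some $x$, of some configuration admissible for $\Gamma$. A node is active if it is an endpoint of an active box. The active boxes and nodes are determined by $\Gamma$ and $\omega$ alone.

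\begin{lem}\label{lem:active}
Two admissible configurations that have the same heights on all active boxes have the same image under $\Phi$. Given $\Gamma$, each box and each node is active with probability at most $1/4$.
\end{lem}

\begin{proof}
Let $g$ and $g'$ be two such configurations, and let $y$ be a root of $g$ for $x$. Modulo $N$, the site $y$ lies in an active box or in an exposed block. By (c), $g'(y)=g(y)$. Hence $\Phi g'(x)\le\Phi g(x)$, and equality follows by symmetry.

Now let $Q$ be a box in a block $B$ of finite level. It lies in the left or the right half of $B$. Let $B'$ be the neighbouring block on that side, and put $j=\min\{k(B),k(B')\}$. Let $[z,z']$ be the $j$-interval containing $Q$. One of $B$ and $B'$ is $j$-good, so $q_j(X,z)\le1/8$.

The interval $[z-\ell/4,z+\ell/4]$ lies in $B\cup B'$. By (a) and (c), every admissible $g$ is within $7w_j$ of the height function of $X$ there. So if $g$ has a root $y\in Q$, then \eqref{eqn:nearroot} holds at level $j$ for $X$. Thus $Q$ is active with probability at most $1/8$. A node belongs to at most two boxes.
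\end{proof}

\subsection{Proof of the contraction}

\begin{proof}[Proof of Proposition \ref{prop:contract}]
Condition on $\eta_0$ and $\kk$. This fixes the boxes and the precisions, and $\omega$ remains independent of $X$. Until \eqref{eqn:condmain}, all entropies and expectations are taken under this conditioning.

Let $Z$ consist of $\Gamma$ and the heights of $X$ on the active boxes. Let $F_\omega(Z)$ be the set of configurations that are admissible for $\Gamma$ and have these heights. For fixed $\omega$, different values of $Z$ give disjoint sets, since different sketches with the same $\kk$ have disjoint cells. Lemmas \ref{lem:preimage} and \ref{lem:active} give
\begin{equation}\label{eqn:start}
S(Y)\ge S(\Gamma)+S(Z\,|\,\Gamma,\omega)+\E\log|F_\omega(Z)|.
\end{equation}

Fix a value of $\Gamma$, and write $S_\Gamma$ and $\E_\Gamma$ for the entropy and expectation over $X$ given this value. Describe $X$ by a list of variables $\xi_i$: first the counts $U(y)$ at the nodes, and then the fillings of the boxes. Define their deficits by
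$$K_y=\log m(y)-S_\Gamma(\xi_y\,|\,\text{earlier variables}),\qquad K_Q=\E_\Gamma\log n_Q(U)-S_\Gamma(\xi_Q\,|\,\text{earlier variables}).$$
The deficits are non-negative and do not depend on $\omega$. By the chain rule,
\begin{equation}\label{eqn:deficit}
\sum_iK_i=\E_\Gamma\Lambda(U)-S_\Gamma(X)\le\Lambda_+-S_\Gamma(X).
\end{equation}

Now fix $\omega$ as well. Knowing $Z$ is the same as knowing the active variables. Conditioning on more variables lowers entropy, so
\begin{equation}\label{eqn:shearer}
S_\Gamma(Z)\ge\sum_{y\text{ active}}\log m(y)+\sum_{Q\text{ active}}\E_\Gamma\log n_Q(U)-\sum_{i\text{ active}}K_i .
\end{equation}

To build a member of $F_\omega(Z)$, choose any $V$ in the cell that agrees with $U$ at the active nodes. Then fill the inactive boxes subject to the chord condition. By (b),
$$|F_\omega(Z)|\ge2^{-\mathcal N}\sum_V\ \prod_{Q\text{ inactive}}n_Q(V).$$
The sum has $\prod_{y\text{ inactive}}m(y)$ terms, and in each of them $n_Q(V)=n_Q(U)$ for every active $Q$. Therefore
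\begin{equation}\label{eqn:fibre}
\log|F_\omega(Z)|\ge\Lambda_--\mathcal N-\sum_{y\text{ active}}\log m(y)-\sum_{Q\text{ active}}\log n_Q(U).
\end{equation}

Add \eqref{eqn:shearer} to the expectation of \eqref{eqn:fibre}. Only $\Lambda_--\mathcal N$ and the active deficits remain. Average over $\omega$. By Lemma \ref{lem:active}, the active deficits have mean at most $\frac14\sum_iK_i$, which we bound by \eqref{eqn:deficit}. Finally, average over $\Gamma$ and insert the result into \eqref{eqn:start}. Since $S(\Gamma)+\frac14S(X|\Gamma)\ge\frac14S(X)$, we get
\begin{equation}\label{eqn:condmain}
S(Y)\ge\E\big[\Lambda_--\mathcal N-\tfrac14\Lambda_+\big]+\tfrac14S(X).
\end{equation}

We now average over $\eta_0$ and $\kk$. Note that $S(Y|\eta_0)\ge S(Y|\eta_0,\kk)$ and $S(X|\eta_0,\kk)\ge S(X|\eta_0)-S(\kk)$. So Lemma \ref{lem:volume} and \eqref{eqn:cost} give
$$S(Y\,|\,\eta_0)\ge\tfrac34\,\E L_s(X)+\tfrac14S(X\,|\,\eta_0)-\frac{CN}\ell=\E L_s(X)-\tfrac14\HH(s)-\frac{CN}\ell .$$
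By Lemmas \ref{lem:local} and \ref{lem:conserve} and the regularity of $\delta_s$, we also have $\E L_{s+\sigma}(Y)\le\E L_s(X)+C\sqrt\ell$. Subtract the two estimates and use $\sqrt\ell\le N/\ell$.
\end{proof}

\subsection{The ring and the line}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:decay}]
For $j\ge1$ let $\sigma_j=2^{-j}\min\{t/2,N/10\}$, so that $\sigma_j\ge c2^{-j}t$. Let $J$ be the number of $j\ge1$ with $\sigma_j\ge\sigma_0$. Then $2^{-J}\le C/t$.

Set $t_0=t$ and $t_j=t_{j-1}-\sigma_j$. We have $t_j\ge t/2\ge\sigma_j$, so Proposition \ref{prop:contract} applies to the step from $t_j$ to $t_{j-1}$ for $1\le j\le J$. Together with $\HH(t_J)\le CN$, it gives
$$\HH(t)\le CN\sum_{j=1}^J4^{-(j-1)}\sigma_j^{-2/3}+C4^{-J}N\le CNt^{-2/3}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:line}]
Let $N$ be a multiple of the period. On the ring the initial condition is regular, with $u_0\equiv\rho$ and $T=1$. For fixed $t$, the law of any fixed window converges as $N\to\infty$ to its law on $\Z$, by the coupling in the proof of Lemma \ref{lem:onepoint}.

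Let $n$ be a multiple of the period, and let $N$ run through multiples of $n$. The ring splits into $N/n$ windows of $n$ sites, all with the same law. So \eqref{eqn:super} and Theorem \ref{thm:decay} give $H_n(t)\le Cnt^{-2/3}$. As $H_n(t)$ is non-decreasing in $n$, the upper bound follows.

The estimate \eqref{eqn:tvlower} also passes to the limit, for every interval of $m=\lceil At^{2/3}\rceil$ sites. By \eqref{eqn:super}, $H_n(t)\ge\frac12\lfloor n/m\rfloor$.
\end{proof}

\subsection{Questions}

\paragraph*{The constant}
In Corollary \ref{cor:line}, does $t^{2/3}$ times the entropy per site converge? A natural candidate for the limit is a multiple of the relative entropy per unit length of the Airy$_1$ process with respect to Brownian motion.

\paragraph*{Longer times}
For constant $u_0$, compare with the uniform measure on configurations having the given number of particles. Does the order $Nt^{-2/3}$ persist up to the relaxation time $N^{3/2}$?

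\paragraph*{Partial asymmetry}
When particles may also jump to the left, formula \eqref{eqn:var} is no longer exact. Is there a substitute for Lemma \ref{lem:active} that gives the same theorems?

\end{document}
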